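# Exact conditions for chiral symmetry breaking and the order of its restoration in soft-wall holographic QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the chiral phase structure of soft-wall holographic QCD analytically, for general profiles of the dilaton, the bulk mass and the anomaly coupling, and for independent quark masses. For two flavors and constant bulk mass, symmetry breaking requires the dilaton to fall by more than $\ln3$. This constant is sharp, and the dilaton need not be negative anywhere. The two-flavor transition is never of first order, even at finite density. For three flavors, the cubic and quartic couplings obey the sharp stability bound $v_3^2\le50v_4/9$ at the boundary. Below it, every nonzero anomaly profile produces a first-order corner in the Columbia plot, including one recently reported to have none. The corner is bounded at moderate coupling, but the first-order region reaches arbitrarily large masses near the stability bound. At weak anomaly, the ratio of the tricritical strange mass to the flavor-symmetric critical mass tends to $(11+\sqrt{13})/2$ for all profiles.

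*Introduction:* The order of the chiral transition of QCD depends on the number of light flavors, on their masses and on the axial anomaly. For three flavors the 't Hooft determinant is cubic, which suggests a first-order region around the massless point [1]. Lattice results indicate that this region is small or absent in the continuum [2]. It is therefore important to know which models predict it and what sets its size.

In the soft-wall model [3], Chelabi, Fang, Huang, Li and Wu obtained spontaneous breaking and restoration from a nonlinear potential and a dilaton that is negative in the ultraviolet (UV) [4,5]. They found numerically a second-order transition for two massless flavors, a first-order one for three, and crossovers at finite mass. The calculation was extended to $2+1$ flavors in [6]. Chen, He, Huang and Li located the two-flavor transition with a linear equation and obtained the critical exponents by a local expansion [7]. Scaling functions were studied in [8]. Symmetry breaking can also be driven by a running bulk mass [9], or by an effective dilaton that is negative only at intermediate scales [10]. A numerical study at finite density found no critical point [11]. Most recently, Liu, Wu and Fang let the anomaly coupling run, and reported that the first-order corner is present for some profiles and absent for others [12] (see also [13]).

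These phase diagrams rest on numerical scans, made for chosen profiles within a homogeneous, diagonal ansatz. In this work we minimize the free energy for a whole class of models, which contains those of [4–7,9,12]. We justify the ansatz, prove the pattern found in [4], and find sharp limits on the dilaton and the anomaly coupling. We also show that the corner cannot be absent in the models of [12].

*The framework:* We take the action

$$
S=-\int d^5x\sqrt{-G}\,e^{-\Phi}\Big\{{\rm Tr}\Big[|DX|^2-\nu X^\dagger X+4v_4(X^\dagger X)^2+\frac{F_L^2+F_R^2}{4g_5^2}\Big]+6\sqrt2\,v_3\,{\rm Re}\det X\Big\}\tag{1}
$$

on the fixed background

$$
ds^2=\frac{-f\,dt^2+dz^2/f+d\vec x^{\,2}}{z^2},\qquad f=1-\frac{z^4}{z_h^4},\qquad T=\frac1{\pi z_h}.\tag{2}
$$

Here $v_4>0$ is constant. The profiles $\Phi$, $\nu\ge3$ and $v_3\le0$ are real-analytic functions of $z^2$, with $\Phi(0)=0$ and $\nu(0)=3$. At large $z$ we assume that $\Phi\sim\mu_0z^2$ with $\mu_0>0$, and that $\Phi'$, $\nu$ and $v_3$ grow at most polynomially. For two flavors $v_3=0$, as in [4].

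A dot denotes $z\partial_z$, and we write

$$
\langle h\rangle=\int_0^{z_h}\frac{dz}{z^5}e^{-\Phi}h,\qquad 
\mathcal D\phi=(f\dot\phi)^{\textstyle\cdot}-(4+\dot\Phi)f\dot\phi=f\ddot\phi-(4+f\dot\Phi)\dot\phi .
$$

For $X={\rm diag}(\phi_i)/\sqrt{8v_4}$, the rescaled potential and the equations of motion are

$$
V=\sum_i\Big(\frac{\phi_i^4}4-\frac\nu2\phi_i^2\Big)-g\phi_1\phi_2\phi_3,\qquad
-\mathcal D\phi_i=\nu\phi_i-\phi_i^3+g\phi_j\phi_k ,\tag{3}
$$

where $i,j,k$ are distinct and $g(z)=-3v_3/(2\sqrt{v_4})\ge0$. We set $g_0=g(0)$. The three-flavor model of [4] has $\nu=3$ and constant $g\simeq1.59$.

The sources are $M_i=2\sqrt{v_4}\,\zeta m_i$ with $\zeta=\sqrt3/2\pi$, ordered as $0\le M_1\le M_2\le M_3$. Put $\phi=\phi^0+\eta$ with $\phi_i^0=M_iz+g_0M_jM_kz^2$. Up to a positive factor and an $\eta$-independent term, the free energy is

$$
F[\eta]=\big\langle\tfrac12f|\dot\eta|^2-\eta\cdot\mathcal D\phi^0+V(\phi^0+\eta)-V(\phi^0)\big\rangle .\tag{4}
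$$

The coefficient of the term linear in $\eta$ is $O(z^3)$. Hence $F$ is finite on the space $H$ with norm $\|\eta\|^2=\langle f|\dot\eta|^2+|\eta|^2\rangle$. Elements of $H$ are $o(z^2)$ at the boundary and are bounded there by $Cz^2\|\eta\|$. Near the horizon they are radial $H^1$ functions on a two-dimensional disk. At $T=0$ we consider only the chiral limit and also require $\langle|\eta|^4\rangle<\infty$.

We use four standard facts.

(a) Critical points of $F$ are regular at the horizon. Variation of constants gives $\eta_i=\ell_iz^3\ln z+S_iz^3+o(z^3)$, where $\ell_i$ is fixed by the masses and $S_i=2\sqrt{v_4}\,\sigma_i/\zeta$ is the condensate. The data $(M,S)$ determine the solution. By Green's identity, $\partial F/\partial M_i=-2S_i$ up to analytic terms that depend only on $M$ and $T$ and vanish at $M=0$.

(b) By the maximum principle, each component of a nonnegative solution is either identically zero, or positive and at least $cz^3$ near the boundary, with $c>0$.

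(c) If $u>0$ is regular at the horizon and $-\mathcal Du/u$ is bounded below, then expanding $\langle f(\dot\eta-\eta\dot u/u)^2\rangle\ge0$ gives

$$
\langle f\dot\eta^2\rangle\ge\langle(-\mathcal Du/u)\,\eta^2\rangle .\tag{5}
$$

(d) In the variable $z/z_h$, the functional $z_h^4F$ is an analytic family on a fixed Hilbert space, with sources $M_iz_h$. It extends to $z_h=0$, that is $T=\infty$, where $\Phi=0$, $\nu=3$ and $g=g_0$. Continuity in $T$ is always meant in this form.

We first settle when the model has a ground state.

**Result 1.** *Let $g_c=5/\sqrt2$, which corresponds to $v_3(0)^2=50v_4/9$. If $g_0>g_c$, then $F$ is unbounded below for all $T>0$ and all masses. If $g_0<g_c$, then $F$ has a minimizer with $0\le\phi_1\le\phi_2\le\phi_3$, which we call a ground state. No deformation of the matrix $X$ and the gauge fields supported away from $z=0$, however large or inhomogeneous, lowers its Euclidean action. In the chiral limit the ground state is $\phi=0$ at high temperature.*

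For $u\ge0$ let $W=\alpha u^2/2-\beta u^3/3$. Expanding $f(\dot u-W')^2\ge0$, using $f\le1$ and integrating by parts gives

$$
\big\langle\tfrac12f\dot u^2\big\rangle\ge\big\langle(4+f\dot\Phi)W-\tfrac12W'^2\big\rangle .\tag{6}
$$

This is the superpotential argument of [14]. The choice $\alpha=2$, $\beta=0$ gives the Breitenlohner–Freedman inequality

$$
Q[u]\equiv\langle f\dot u^2-\nu u^2\rangle\ge\langle(4-\nu+2f\dot\Phi)u^2\rangle=\langle(1+O(z^2))u^2\rangle .\tag{7}
$$

Now take $M=0$. The inequality $\eta_1\eta_2\eta_3\le\sum|\eta_i|^3/3$ separates the flavors. By (6), each flavor contributes at least a polynomial in $u=|\eta_i|$, which at $z=0$ is

$$
\tfrac12(\alpha-1)(3-\alpha)u^2+\tfrac13\big[(3\alpha-4)\beta-g_0\big]u^3+\tfrac14(1-2\beta^2)u^4 .\tag{8}
$$

If $g_0<g_c$, all three coefficients are positive for $\alpha$ slightly below $3$ and $\beta$ slightly below $1/\sqrt2$. They stay positive at small $z$, even if a small fraction of the gradient term is held back. At larger $z$ the quartic coefficient is unchanged, and the minimum of the polynomial is integrable. Therefore

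$$
F\ge\delta\big(\|\eta\|^2+\langle|\eta|^4\rangle\big)-C\tag{9}
$$

for some $\delta>0$, with $C=0$ when $z_h$ is small. This proves restoration at high temperature. Nonzero masses add a bounded linear functional and terms $O(z)(|\eta|^2+|\eta|^3)$, which only change $\delta$ and $C$.

By (7) and Rellich's theorem, $F$ is a positive-definite quadratic form plus weakly continuous terms. A minimizer therefore exists. For the same reason, when the parameters converge, minimizers converge in norm to a minimizer along a subsequence. We call this property *compactness*. Existence also holds at $T=0$, where the quartic term is weakly lower semicontinuous and controls the infrared tails of the other terms by Hölder's inequality.

Replacing the $\phi_i$ by their absolute values, arranged in increasing order, does not raise $F$. The replacement is admissible because $\eta=o(z^2)$: near the boundary it only permutes flavors of equal mass and reflects those with $\phi_i^0=0$.

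For a general configuration in a periodic box, let $s_i$ be the ordered singular values of $X$. Mirsky's inequality [15] states that $\sum_i(s_i(X)-s_i(Y))^2\le{\rm Tr}|X-Y|^2$. Applied along a line, in a gauge where the connection vanishes on that line, it gives $\sum_i(\partial_ms_i)^2\le{\rm Tr}|D_mX|^2$. Also ${\rm Re}\det X\le s_1s_2s_3$. Dropping the Yang–Mills term and the four-dimensional gradients then bounds the action below by the average of (4) over the box, as claimed.

Finally, the kink

$$
k(z)=\frac{3\sqrt2\,z^3}{z_k^3+z^3}\tag{10}
$$

solves $\dot k=W'(k)$ for $\alpha=3$, $\beta=1/\sqrt2$. It saturates (6) in pure AdS. So as $z_k\to0$, $z_k^4F[k,k,k]$ tends to a positive multiple of $g_c-g_0$, and $F$ is unbounded below for $g_0>g_c$. This completes the proof. In the variable $\ln z$, the kink is the pushed front of Hadeler and Rothe [16]. The relation between such fronts and weighted energies is known from [17].

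Two consequences will be useful. First, a unique ground state is continuous in $T$ by compactness. If its Hessian is also positive, the Hessian is invertible by the Fredholm alternative. The implicit function theorem and (a) then make $F$ and all condensates analytic in $T$. This is what we mean by a *crossover*.

Second, let $g\not\equiv0$. For three equal masses, the inequality $\phi_1\phi_2\phi_3\le\sum\phi_i^3/3$ bounds $F$ below by an average over flavor-symmetric configurations, strictly unless the profiles agree. Ground states are therefore flavor symmetric. In the same way, $M_1=M_2<M_3$ implies $\phi_1=\phi_2$.

We turn to the dilaton. The symmetric solution is linearly unstable when

$$
\lambda(T)=\inf_{u}\,Q[u]/\langle u^2\rangle
$$

is negative. The condition $\lambda=0$ is the linear criterion of [7]. By (7), $\lambda(\infty)\ge1$. For $T>0$, a value $\lambda<1$ is an isolated simple eigenvalue, whose positive eigenfunction we normalize as $\psi=z^3+\dots$.

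**Result 2.** *Let $\nu=3$. If $\lambda(T)<0$ for some $T\ge0$, then*

$$
\Phi(z_a)-\Phi(z_b)>\ln3\quad\text{for some }z_a<z_b .\tag{11}
$$

*Conversely, for every $d>\ln3$ there is a dilaton, positive for all $z>0$ and never falling by more than $d$, for which $\lambda(0)<0$.*

Let $u\sim z^3$ solve $-\mathcal Du=3u$, and set $p=\dot u/u$, so that $p(0)=3$. If $p>1$ throughout, then $Q[\eta]$ equals $\langle f(\dot\eta-p\eta)^2\rangle$ plus a nonnegative infrared boundary term, and $\lambda\ge0$. Hence $p$ reaches $1$ at a first point $z_b$. Let $z_a\ge0$ be the last earlier point with $p=3$. Between these points,

$$
(\ln p-\Phi)^{\textstyle\cdot}=\frac{4-3/p}{f}-p\ge\frac{(p-1)(3-p)}p>0 .
$$

Integration gives (11).

For the converse, take $T=0$ and the step $\Phi=-d\,\theta(z-z_b)$. At the step, $p$ jumps from $3$ to $3e^{-d}<1$. Beyond it $u=Az-Bz^3$ with $B>0$, so $u$ reaches a maximum. Continuing $u$ as a constant from there gives $Q<0$, and this survives truncation to compact support. Now take

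$$
\Phi=\mu_0z^2+d\,\big\{\tanh[(z/z_a)^{2n}]-\tanh[(z/z_b)^{2n}]\big\},\qquad z_a\ll z_b\ll\mu_0^{-1/2},
$$

with $n$ large. On the support of the trial function, $e^{-\Phi}$ converges boundedly to a constant multiple of the step weight. Thus $Q<0$, which completes the proof. What matters is the decrease of the dilaton, not its sign.

An explicit sufficient condition is also available for general $\nu$. Fix $z_*$ and put $w=z^2/z_*^2$. Take $u=z^3/(1+w)^3$ for $w\le1$, continued as a constant. In $Q[u]$, bound $f$ by $1$ and integrate by parts on $(0,z_*)$. The integrand there becomes $u^2$ times the left side of

$$
3\,\frac{1-w}{1+w}\Big(\dot\Phi+\frac{8w}{1+w}\Big)-(\nu-3)\le0\qquad(0\le w\le1),\tag{12}
$$

while the region $z>z_*$ contributes negatively. So (12) implies $\lambda<0$ for all $z_h>z_*$, including $T=0$.

Consider the dilaton of [4], $\Phi=-\mu_1z^2+(\mu_1+\mu_0)z^2\tanh\mu_2z^2$, with $(\mu_0,\mu_1,\mu_2)\simeq(0.185,0.69,0.03)\,{\rm GeV}^2$. In GeV units, $\tanh x\le x$ and ${\rm sech}\,x\le1$ give

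$$
\dot\Phi\le-z^2(1.37-0.11z^2),\qquad\ddot\Phi\le-2z^2(1.37-0.22z^2).
$$

Condition (12) holds with $z_*^2=6$, because $8/(6+z^2)+0.11z^2$ is convex in $z^2$ and is below $1.37$ at both ends of the interval. Every zero of $\lambda$ therefore has $z_h^2\le6$, where $\ddot\Phi<0$. At such a zero, integrating $-\mathcal D\psi=3\psi$ from the horizon shows that $\dot\psi>0$. First-order perturbation theory in the form (d) then gives

$$
z_h\frac{d\lambda}{dz_h}=\frac{\langle f\ddot\Phi\,\psi\dot\psi\rangle}{\langle\psi^2\rangle}<0 .
$$

Hence in the model of [4], $\lambda$ has exactly one zero. The zero is simple, and $\lambda<0$ at all lower temperatures.

The models of [12] have $\Phi=\mu_g^2z^2(1-e^{-\mu_g^2z^2/4})$ and $\nu=3+\mu_c^2z^2$. Choose $z_*^2=\sqrt{24}/\mu_g^2$, so that $\dot\Phi\le\mu_g^4z^4=24w^2$. The first term of (12) is then at most $24w(1+2w-3w^3)/(1+w)^2\le24w$. So (12) holds whenever $\mu_c^2\ge\sqrt{24}\,\mu_g^2$. This covers the sets A, B and C in Table I of [12], which have $\mu_g\le0.48$ GeV and $\mu_c\ge1.2$ GeV.

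We now consider two flavors. They decouple, so it is enough to treat one component.

**Result 3.** *Let $g=0$. In the chiral limit the condensate is nonzero if and only if $\lambda(T)<0$. It is continuous for $T>0$, and the transition at a simple zero of $\lambda$ is of second order. Any positive quark mass gives a crossover. The same holds on the non-extremal AdS–Reissner–Nordström background, so there is no first-order line or critical end point at any baryon chemical potential and $T>0$.*

The first claim follows from $F=\frac12Q+\frac14\langle\phi^4\rangle$ and (b). If $a$ and $b$ are positive solutions with the same mass, then $a-b$ is annihilated by

$$
\mathcal A=-\mathcal D-\nu+a^2+ab+b^2 .
$$

Averaging (5) over $u=a$ and $u=b$ gives $-\mathcal D-\nu+(a^2+b^2)/2\ge0$. Therefore

$$
\mathcal A\ge\tfrac12(a+b)^2\ge2ab .\tag{13}
$$

This proves uniqueness, and for $a=b$ it proves that the Hessian is positive. Continuity and the crossover follow.

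Near a zero $T_0$ of $\lambda$ and $M=0$, ground states are small by compactness. Write $\eta=c\psi+\eta^\perp$. The Hessian is positive on $\eta^\perp$, which can therefore be eliminated analytically. With $I_n=\langle\psi^n\rangle$ evaluated at $T_0$, the leading terms are

$$
F=\tfrac12\lambda I_2c^2+\tfrac14I_4c^4-2Mc+\dots,\tag{14}
$$

where the last coefficient is the boundary Wronskian of $z$ and $z^3$. At $M=0$ this gives $S^2\simeq-\lambda I_2/I_4$ and $F\simeq-\lambda^2I_2^2/4I_4$ in the broken phase. The transition is of second order, with the exponents found in [7].

For a charged black hole, the $4$ in (6) becomes $4f-\dot f=4+O(z^6)$. The rest of the argument uses only $0<f\le1$, $f=1+O(z^4)$ and a simple zero at the horizon, so it is unchanged.

For three flavors we assume from now on that $g\not\equiv0$ and $g_0<g_c$.

**Result 4.** *If $\lambda(T)\le0$ for some $T>0$, there is a first-order transition in the chiral limit and for all sufficiently small $(m_u,m_d,m_s)$.*

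Let $M=0$, and let $\mathcal B$ be the set of temperatures at which $\min F<0$. It is open, and it is bounded by Result 1. If $\lambda\le0$, then

$$
F[c\psi,c\psi,c\psi]\le-\langle g\psi^3\rangle c^3+\tfrac34\langle\psi^4\rangle c^4<0
$$

for small $c>0$, so $T\in\mathcal B$. It follows that $\lambda>0$ for $T\ge T_c\equiv\sup\mathcal B$. By continuity, $\lambda>0$ on $[T_-,\infty]$ for some $T_-\in\mathcal B$. On this compact range there are $\rho,\delta>0$ such that $F\ge\delta\|\eta\|^2$ for $\|\eta\|\le\rho$.

Three properties then hold for zero or sufficiently small masses.

1. On the sphere $\|\eta\|=\rho$ we have $F>0=F[0]$, so no ground state lies on it.
2. At $T_-$ every ground state lies outside the sphere.
3. At $T=\infty$ the only ground state is $\eta=0$.

By compactness, the temperatures with a ground state inside the sphere form a closed set, and so do those with one outside. The two sets cover the interval, so they meet. Two ground states therefore coexist at some temperature, and no choice of ground state is continuous in $T$. By (a), the condensates jump. This proves Result 4.

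The mechanism is the cubic invariant of [1], but the argument needs no weak coupling and no truncation of the bulk field. Since (12) holds for set A of [12], that model has a first-order corner, although none was seen in the numerical scan.

We next ask whether the first-order region ends.

**Result 5.** *Fix $\bar g<\sqrt6$ and consider all $T>0$ for which $g\le\bar g$ on $[0,z_h]$. There is a mass $M_*$, independent of $T$, with the following properties.*

*(i) If $g_0<1$ and $M_3\ge M_*$, the ground state is unique for all $M_1,M_2\le M_3$. There is a crossover if $M_2>0$. If $M_1=M_2=0$, the light condensate is continuous, is nonzero where $\lambda\le0$, and vanishes at high temperature.*

*(ii) If $g_0<\sqrt3$, there is a crossover for $M_1=M_2=M_3\ge M_*$.*

The proof has three steps. The first is a lower bound on the heaviest flavor $a=\phi_3$. For any $L<\sqrt3$ and $z_0>0$, we claim that

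$$
a\ge L\quad\text{on }[z_0,z_h]\tag{15}
$$

once $M_3$ is large, uniformly in $z_h>z_0$.

By (3), $-\mathcal Da\ge(3-a^2)a$. Thus $a$ has no local minimum below $L$. This includes the horizon, where $\mathcal Da=-4\dot a$. So it suffices to show that $a$ reaches $L$ on $(0,z_0]$. Suppose it does not. Then $a$ is nondecreasing there, and integrating the differential inequality from $z$ to $2z$ gives $\dot a\ge ca$ for $z\le z_0/2$. Hence $\int_0^{z_0}a^2dz/z\le C$, with constants depending only on $L$, $z_0$ and $\Phi$.

The function $y=f\dot a/a\ge0$ tends to $1$ at the boundary and satisfies

$$
\dot y=\frac{\mathcal Da}a+(4+\dot\Phi)y-\frac{y^2}f\le-(1-y)(3-y)+\dot\Phi y+a^2 .
$$

So $v=\max(1-y,0)\le1$ obeys $\dot v\ge2v-|\dot\Phi|-a^2$, and therefore $\int_0^{z_0}v\,dz/z\le C'$. Since $\dot a/a\ge1-v$, we obtain $L>a(z_0)\ge M_3z_0e^{-C'}$. This fails for large $M_3$, which proves (15).

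The second step is a gap for this flavor. Let $\phi$ and $\tilde\phi$ be ground states, with $a=\phi_3$ and $b=\tilde\phi_3$. Inequality (13) still holds, because the anomaly term in (3) is nonnegative. In case (i), choose $L$ and $\delta$ with $\max(1,\bar g^2/2)<L^2<3$ and $g_0^2+3\delta<1$. Choose $z_1$ so that, for $z\le z_1$, the factor in (7) is at least $1-\delta$ and $g^2\le g_0^2+\delta$.

For $z_0\ll z_1$ there are functions with $\theta_1^2+\theta_2^2=1$ and $\dot\theta_1^2+\dot\theta_2^2\le\delta$, such that $\theta_1=1$ below $z_0$ and $\theta_1=0$ above $z_1$. They satisfy

$$
Q[u]=Q[\theta_1u]+Q[\theta_2u]-\langle f(\dot\theta_1^2+\dot\theta_2^2)u^2\rangle .\tag{16}
$$

Apply (7) to $\theta_1u$, and (13) and (15) to $\theta_2u$. This gives $\mathcal A\ge\kappa$, where $\kappa=1-2\delta+ab$ for $z<z_1$ and $\kappa=2ab$ for $z\ge z_1$. In both regions $\kappa>g^2$ and $\kappa\ge ab$. Therefore

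$$
\mathcal A\ge\kappa,\qquad\kappa>g^2,\qquad\kappa\ge g\sqrt{ab}.\tag{17}
$$

The third step treats the lighter flavors. Let $\Delta$ denote the difference between the two ground states, and put

$$
P=\phi_1\phi_2,\qquad\xi=a-b,\qquad K=\phi_2\tilde\phi_1-\phi_1\tilde\phi_2 .
$$

From $\mathcal A\xi=g\Delta P$, (17) and the Cauchy–Schwarz inequality,

$$
\langle g\xi\Delta P\rangle\le\langle g^2(\Delta P)^2/\kappa\rangle .\tag{18}
$$

By (3) and (b), $\phi_1$ and $\phi_2$ are either both positive or both zero. Suppose first that they are positive in both states. We use the identity of Brezis and Oswald [18],

$$
\big\langle\Delta(\phi_i^2)\,\Delta(-\mathcal D\phi_i/\phi_i)\big\rangle=\big\langle f(\phi_i^2+\tilde\phi_i^2)\,[\Delta(\dot\phi_i/\phi_i)]^2\big\rangle\ge0 ,
$$

whose boundary term vanishes by (a) and (b). Inserting (3) and summing over $i=1,2$ gives

$$
\big\langle(\Delta\phi_1^2)^2+(\Delta\phi_2^2)^2\big\rangle\le\Big\langle2g\xi\Delta P-gK^2\Big(\frac aP+\frac b{\tilde P}\Big)\Big\rangle ,\tag{19}
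$$

where $\Delta\phi_i^2=\phi_i^2-\tilde\phi_i^2$. The ordering of the flavors gives $P\le a^2$ and $\tilde P\le b^2$. By (17), $a/P+b/\tilde P\ge2/\sqrt{ab}\ge2g/\kappa$. Combining this with (18) and the identity $(\Delta P)^2-K^2=\Delta\phi_1^2\,\Delta\phi_2^2$, we find

$$
\big\langle(\Delta\phi_1^2)^2+(\Delta\phi_2^2)^2\big\rangle\le2\big\langle(g^2/\kappa)\,\Delta\phi_1^2\,\Delta\phi_2^2\big\rangle .
$$

Since $g^2/\kappa<1$, both differences vanish, and then $\xi=0$.

The remaining possibility is $\tilde\phi_1=\tilde\phi_2=0$, which requires $M_1=M_2=0$ and hence $\phi_1=\phi_2$. Stability of $\tilde\phi$ gives $Q[\phi_1]\ge\langle gb\phi_1^2\rangle$, while (3) gives $Q[\phi_1]=\langle ga\phi_1^2-\phi_1^4\rangle$. With (18), these imply $\langle\phi_1^4\rangle\le\langle g^2\phi_1^4/\kappa\rangle$. So $\phi_1=0$ and again $\xi=0$. The ground state is unique.

For $M_2>0$, consider a variation $(\phi_1x_1,\phi_2x_2,\xi)$. By (5) and (17) with $b=a$, the Hessian is at least

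$$
\big\langle2\phi_1^4x_1^2+2\phi_2^4x_2^2+gPa(x_1-x_2)^2-2gP(x_1+x_2)\xi+\kappa\xi^2\big\rangle .
$$

Complete the square in $\xi$ and use $\kappa a\ge gP$. What remains is at least $\langle2\phi_1^4x_1^2+2\phi_2^4x_2^2-4(g^2/\kappa)P^2x_1x_2\rangle$, which is positive unless $x_1=x_2=0$. The Hessian is thus positive, and there is a crossover.

For $M_1=M_2=0$, the variation $(\psi,\psi,0)$ destabilizes $\phi_1=\phi_2=0$ wherever $\lambda\le0$. At high temperature all minimizers lie near $\eta=0$, where $F$ is strictly convex. The symmetry $(\phi_1,\phi_2)\to-(\phi_1,\phi_2)$ then forces the light components to vanish. This proves (i).

In case (ii) the ground states are flavor symmetric, and $a-b$ is annihilated by $\mathcal A-g(a+b)$. On $\theta_1u$ this operator is bounded below by

$$
1-\delta+\tfrac34(a+b)^2-g(a+b)\ge1-\delta-g^2/3 .
$$

On $\theta_2u$, (5) and (15) bound it below by $\frac12(a+b)(a+b-g)\ge L(2L-\bar g)>0$. For small $\delta$, (16) shows that it is positive. This gives uniqueness and a positive Hessian among symmetric fields, which proves (ii).

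Part (ii) covers the model of [4] at all $T>0$. The sets A, B and C of [12] have $g_0=0$, with $g\simeq0.068\,{\rm GeV}^2z^2$, $g<0.39$ and $g<1.07$ respectively. Part (i) therefore covers B and C at all $T>0$, and A for $T\ge55$ MeV.

Some restriction on $g_0$ beyond stability is necessary, as the next result shows.

**Result 6.** *If $g_0$ is sufficiently close to $g_c$ from below, there is a first-order transition for all sufficiently large degenerate masses.*

Start with $z_h=1$, $\Phi=0$, $\nu=3$ and constant $g\le g_c$. By (7), we can choose $\rho$ and $\hat M>0$ so that, for $M\le\hat M$, $F>0$ on the sphere $\|\eta\|=\rho$ and $F>-1$ inside it. At $g=g_c$ and $M=0$, the kink (10) has $F=\frac32\langle(1-f)\dot k^2\rangle=O(1)$ as $z_k\to0$. At $M=\hat M$,

$$
F[k,k,k]=3\hat M\int_0^\infty\frac{dz}{z^4}(k^3-g_ck^2)+O(z_k^{-2})=-18\sqrt2\,\hat Mz_k^{-3}+O(z_k^{-2}) .
$$

Fix $z_k$ so that $F<-2$. These strict inequalities survive a small decrease of $g$. By (d), they also hold for the actual profiles when $M$ is large, because the range $z_h\le\hat M/M$ then shrinks to zero. The three properties used for Result 4 thus hold with $T_-=M/(\pi\hat M)$, and Result 6 follows.

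Finally, we locate the edge of the corner at weak anomaly.

**Result 7.** *Let $T_0$ be a simple zero of $\lambda$, and let $g$ be $\epsilon$ times a fixed profile. Put $J=\langle g\psi^3\rangle$ at $T_0$. In the region $M=O(\epsilon^3)$, $T-T_0=O(\epsilon^2)$, the first-order transition ends at a critical point $M_c$ on the flavor-symmetric line and at a tricritical point $M_s^{\rm tri}$ on the axis $m_u=m_d=0$, where*

$$
M_c=\frac{J^3}{54I_4^2}\big[1+O(\epsilon^2)\big],\qquad\frac{m_s^{\rm tri}}{m_c}=\frac{11+\sqrt{13}}2+O(\epsilon^2).\tag{20}
$$

Repeat the reduction (14) with $c_i=Jx_i/I_4$, $\tau=\lambda I_2I_4/J^2$ and $h_i=2M_iI_4^2/J^3$. The eliminated field $\eta^\perp$ is $O(\epsilon^3)$ and contributes to $F$ at order $\epsilon^6$. Hence

$$
\frac{I_4^3}{J^4}F=\sum_i\Big(\frac\tau2x_i^2+\frac14x_i^4-h_ix_i\Big)-x_1x_2x_3+O(\epsilon^2),
$$

with an analytic remainder.

On the symmetric line, put $x_i=\frac13+y$. Up to a constant, the leading polynomial per flavor is

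$$
\tfrac14y^4+\tfrac12\big(\tau-\tfrac13\big)y^2-\big(h-\tfrac\tau3+\tfrac2{27}\big)y .
$$

Coexistence ends at $\tau=\frac13$, $h=\frac1{27}$, which gives $M_c$.

On the strange axis, put $x_1^2=x_2^2=u$. The light mode is massless when $x_3=\tau$, that is when $h_3=\tau^2+\tau^3$. Eliminating $x_3$ there, the coefficient of $u^2$ is $\frac12[1-(\tau+3\tau^2)^{-1}]$. It vanishes at $\tau=(\sqrt{13}-1)/6$, where the coefficient of $u^3$ is $\tau>0$ and $27h_3=(11+\sqrt{13})/2$. This point is the global minimum. Indeed, minimizing over $u\ge0$ first leaves

$$
\tfrac\tau2x_3^2+\tfrac14x_3^4-h_3x_3-\tfrac12\max(x_3-\tau,0)^2 ,
$$

which for $\tau>0$ is convex exactly when $\tau+3\tau^2\ge1$. Both end points are nondegenerate solutions of their defining equations, so the remainder shifts them by $O(\epsilon^2)$. This proves (20).

The limiting ratio is $7.30$. The numerical values of [7], $m_s^{\rm tri}=290$ MeV and $m_c=36.9$ MeV, give $7.9$ even at $g\simeq1.59$. The cubic dependence of $M_c$ on the anomaly is a likely reason why the corner was missed for the weakly coupled set A of [12].

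*Summary:* We have derived the chiral phase structure of the soft-wall models (1) from the global minimum of the free energy. For the parameters of [4], this proves symmetry breaking in the vacuum and restoration at high temperature. It also proves that two flavors have a single second-order transition, which any mass turns into a crossover, and that three flavors have a first-order transition, which disappears at large degenerate mass.

The analysis also gives the limits of this picture. With two flavors and constant bulk mass, the dilaton must fall by more than $\ln3$, but it may stay positive. With three flavors, the model has no ground state for $v_3(0)^2>50v_4/9$, and no upper critical mass just below that value. No choice of a nonzero anomaly profile removes the first-order corner, whose size at weak anomaly is given by (20). Charging the black hole cannot produce a two-flavor critical end point.

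These results concern the classical bulk theory on a fixed background. They do not cover back-reaction, additional dynamical fields such as that of [13], or fluctuations beyond mean field. We have not shown that the first-order region is connected. For unequal masses its boundedness is proved only for $g_0<1$, which excludes the coupling used in [4,6]. For degenerate masses and constant $g$, it first becomes unbounded somewhere between $\sqrt3$ and $5/\sqrt2$, and the exact value remains open.
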